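\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\err}[1]{\E\Big(\sup_{0\le t\le T}|x(t)-X_{#1}(t)|^{2p}\Big)}

\title{A SHORT PROOF OF THE WHITE NOISE LIMITS FOR\\ STOCHASTIC SYSTEMS WITH TWO FAST RELAXATION TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a particle of small mass driven by an infinite dimensional Ornstein--Uhlenbeck field with short correlation time. Pavliotis and Stuart proved that its position converges strongly, with explicit rates, to the solution of an It\^o equation, a Stratonovich equation or an intermediate equation, according to the ratio of the two time scales. We give a short proof of all three results. It rests on one linear identity with a free parameter. Setting the parameter to zero produces the It\^o integral, and setting it equal to the decay rate of a noise mode produces the drift induced by that mode. All intermediate estimates are made at a fixed time, and the supremum in time is taken once, at the end. The proof needs fewer derivatives and moments than the original one. We also correct one of the published rates, which fails by a logarithmic factor.
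\end{abstract}

\section{Introduction}

Inertia and the memory of a random force are often both neglected in models of particle motion. When the force depends on position, the resulting equation depends on which of the two effects is the smaller. In one dimension the question is posed by
\begin{equation}\label{e:intro}
\tau_0\eps^\gamma\ddot x=b(x)-\dot x+\frac{f(x)\eta(t/\eps^2)}{\eps},
\qquad d\eta=-\alpha\eta\,dt+\sqrt\lambda\,d\beta .
\end{equation}
Removing the mass first gives a Stratonovich equation, by the Wong--Zakai theory \cite{BP,WZ}. Removing the correlation time first gives an It\^o equation \cite{Fr,Ne}. The joint limit $\eps\to0$ in \eqref{e:intro} is
\[
dX=\Big(b(X)+\frac{g'(X)g(X)}{2(1+\mu\alpha)}\Big)dt+g(X)\,d\beta,
\qquad g=\frac{\sqrt\lambda}{\alpha}f,
\]
where $\mu=\infty$ if $\gamma<2$, $\mu=0$ if $\gamma>2$, and $\mu=\tau_0$ if $\gamma=2$.

Formal derivations of this limit are due to Graham and Schenzle \cite{GS} and to Kupferman, Pavliotis and Stuart \cite{KPS}. Pavliotis and Stuart \cite{PS} proved it in $\R^d$, for infinite dimensional noise, with rates in $L^{2p}$ uniformly on bounded time intervals. Their argument uses maximal inequalities for the noise and for stochastic convolutions, and a bootstrap for the velocity. For $\gamma\ge2$ it uses three integrations by parts, which leave eight remainder terms to be estimated.

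Later work has mainly addressed variable friction. Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} combine a Lyapunov equation with the Kurtz--Protter theorem, and their framework includes finite dimensional colored noise at the critical scaling. Birrell and Wehr \cite{BW} obtain $L^p$ rates for small mass limits with white noise. Cerrai, Flandoli and Xie \cite{CFX} treat every limiting ratio of the two time scales, for finite dimensional noise. They prove convergence in probability, without a rate, by a separate argument in each regime. We know of no proof other than that of \cite{PS} which gives the rates for infinite dimensional noise.

The purpose of this paper is to prove the theorems of \cite{PS} by a short computation. We add to the momentum a weighted sum of the noise modes, with weights depending on a parameter $\kappa$. They are chosen so that the singular force is replaced by $\kappa$ times the new variable. If the new variable is multiplied by a mode which decays at rate $\kappa$, the two singular terms cancel. The drift is then read off from the It\^o covariation, with an error bound that is uniform in the ratio of the time scales.

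Several ingredients are borrowed. The case $\kappa=0$ is a rearrangement of the first integration by parts in \cite{PS}. Quadratic correctors are classical \cite{BP}. Ours combines the two products differentiated in \cite{PS}, and amounts to an explicit solution of a Lyapunov equation of the kind used in \cite{HMVW,CFX}. Bounding a supremum by high moments on a fine grid is a standard device, used for small mass limits in \cite{BW}. What we add is the factorized form of the corrector and an arrangement of the estimates in which no supremum of a fast variable has to be bounded sharply. No result of \cite{PS} is used.

Section~\ref{s:res} contains the model and the theorems. The identity and the moment bounds are proved in section~\ref{s:pre}, the drift is identified in section~\ref{s:drift}, and the proofs are completed in section~\ref{s:proofs}. Section~\ref{s:appl} gives two applications and section~\ref{s:concl} concludes.

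\section{Description of the Model and Statement of Main Results}\label{s:res}

\subsection{The Model}

Let $\gamma,\tau_0>0$ and $0<\eps\le1$, and put $m=\tau_0\eps^\gamma$. The position $x$ and the velocity $y=\dot x$ take values in $\R^d$, start from $(x_0,y_0)$, and satisfy
\begin{subequations}\label{e:main}
\begin{gather}
m\dot y=b(x)-y+\frac{v(x,t)}{\eps},\qquad v(x,t)=\sum_{k=1}^\infty f_k(x)\eta_k(t),\label{e:motion}\\
d\eta_k=-\frac{\alpha_k}{\eps^2}\eta_k\,dt+\frac{\sqrt{\lambda_k}}{\eps}\,d\beta_k .
\end{gather}
\end{subequations}
Here $\alpha_k\ge\omega>0$, $\lambda_k>0$ and $f_k\in C^1(\R^d;\R^d)$. Motion on a torus corresponds to periodic coefficients. The $\beta_k$ are independent standard Brownian motions, and the $\eta_k$ are independent and stationary. The $\sigma$--algebra $\mathcal F_0$ generated by $x_0$, $y_0$ and $\eta(0)$ is independent of the $\beta_k$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the supremum norm on $\R^d$, and $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$. For $\mu\in[0,\infty)$ define
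\[
g_k=\frac{\sqrt{\lambda_k}}{\alpha_k}f_k,\qquad
S_\mu(x)=\sum_k\frac{Dg_k(x)g_k(x)}{2(1+\mu\alpha_k)},\qquad S_\infty=0 .
\]
The limiting equations are the It\^o equations
\begin{equation}\label{e:limit}
dX_\mu=(b+S_\mu)(X_\mu)\,dt+\sum_kg_k(X_\mu)\,d\beta_k,\qquad X_\mu(0)=x_0 .
\end{equation}
In the notation of \cite{PS}, the noise term is $fA^{-1}dW$, and $S_0=\nabla\cdot(f\Theta f^T)-f\Theta\nabla\cdot f^T$ with $\Theta=\mathrm{diag}\{\lambda_k/2\alpha_k^2\}$. The drift $S_{\tau_0}$ is the same expression with their $\widehat\Theta$ in place of $\Theta$.

\subsection{Statement of Main Results}

Fix $T>0$ and $p\ge1$. The following two conditions are assumed throughout.
\begin{itemize}
\item[(A0)] The drift $b$ is Lipschitz, and $x_0,y_0\in L^{2p}$. The field $v$ has a version with paths in $C(\R^+;C^1)$, where $C^1$ carries the norm $\|\cdot\|_\infty+\|D\cdot\|_\infty$.
\item[(A1)] $\sum_k(\|g_k\|_\infty+\|Dg_k\|_\infty)<\infty$.
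\end{itemize}
By (A0), equation \eqref{e:motion} has a unique global solution, path by path. Two further conditions are used where stated.
\begin{itemize}
\item[(A2)] Each $g_k$ is $C^2$, and $\sum_k\alpha_k^{-1/2}\|D^2g_k\|_\infty<\infty$.
\item[(A3)] $\sum_k\alpha_k^{1/2}\|Dg_k\|_\infty<\infty$.
\end{itemize}
In the theorems $\sigma>0$ is arbitrary. Constants $C$ may depend on $\sigma$, $p$, $T$ and the data, but never on $\eps$.

\begin{theorem}\label{t:small}
Let $\gamma\in(0,2)$ and assume {\rm(A0)} and {\rm(A1)}. Then
\[
\err{\infty}\le C\big(\eps^{\gamma p-\sigma}+\eps^{(2-\gamma)p-\sigma}\big).
\]
If {\rm(A2)} also holds, the last term can be replaced by $\eps^{2(2-\gamma)p-\sigma}$.
\end{theorem}

\begin{theorem}\label{t:big}
Let $\gamma\in(2,\infty)$ and assume {\rm(A0)--(A3)}. Then
\[
\err{0}\le C\big(\eps^{2p-\sigma}+\eps^{2p(\gamma-2)-\sigma}\big).
\]
\end{theorem}

\begin{theorem}\label{t:two}
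Let $\gamma=2$ and assume {\rm(A0)--(A2)}. Then
\[
\err{\tau_0}\le C\eps^{2p-\sigma}.
\]
\end{theorem}

\subsection{Remarks on the Convergence Theorems}

\begin{remark}[The hypotheses]
In \cite{PS} one has $f_k=h_k\phi_k$ with $|h_k|\le C\alpha_k^r$ and $\|D^n\phi_k\|_\infty\le C\alpha_k^{a_n}$, where $a_0,a_1,a_2$ stand for the exponents called $\alpha,\beta,\gamma$ there. Thus $\|D^ng_k\|_\infty\le C\sqrt{\lambda_k}\,\alpha_k^{r+a_n-1}$. It is assumed there that $\sum_k\sqrt{\lambda_k}\,\alpha_k^{r+s}$ converges for
\[
s=a_0-1,\ a_1-1\quad(\gamma<2),\qquad\qquad
s=a_0-1,\ a_1-\tfrac12,\ a_2-\tfrac32\quad(\gamma\ge2).
\]
The first list gives (A1) and the second gives (A1)--(A3). We do not need their conditions on third derivatives, their mixed summability condition, or $y_0\in L^{4p}$.

The regularity of $v$ in (A0) is assumed in \cite{PS} to ensure global solvability. We read it with the uniform norm, which is automatic on a torus. The boundedness of $v$ in $x$ also follows from the case $s=a_0-\frac12$, which is used in \cite{PS} for the first bounds on $x$ and $y$.
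\end{remark}

\begin{remark}[The rates]\label{r:rate}
The rates in Theorems~\ref{t:big} and~\ref{t:two} are those of \cite{PS}. Theorem 2.1 of \cite{PS} is printed with $\eps^{\gamma p}$ where we have $\eps^{\gamma p-\sigma}$, although its proof yields the latter. For $\gamma\ge1$ the two bounds are equivalent, because the second term dominates. For $\gamma<1$ the printed bound is false, as we show in section~\ref{s:add}. The last sentence of Theorem~\ref{t:small} improves the rate of \cite{PS} when $1<\gamma<2$.
\end{remark}

\begin{remark}[Uniformity in the mass]
Sections~\ref{s:pre} and~\ref{s:drift} and Lemma~\ref{l:comp} use only that $m\le\tau_0$. Under (A0)--(A2), Lemmas~\ref{l:drift} and~\ref{l:comp} therefore give
\begin{equation}\label{e:unif}
\err{m/\eps^2}\le C\eps^{-\sigma}(\eps^2+m)^p
\end{equation}
for all $\eps\in(0,1]$ and $m\in(0,\tau_0]$, with one constant $C$.
\end{remark}

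\section{Preliminary Results}\label{s:pre}

Put $\kappa_k=\alpha_k/\eps^2$ and $\xi_k=\eps\eta_k/\sqrt{\lambda_k}$. Then
\begin{equation}\label{e:xi}
d\xi_k=-\kappa_k\xi_k\,dt+d\beta_k,\qquad \frac{v(x,t)}{\eps}=\sum_k\kappa_kg_k(x)\xi_k(t).
\end{equation}
Besides It\^o calculus we use two classical facts about Gaussian processes.
\begin{itemize}
\item If a series of independent, centered, continuous Gaussian fields on a compact set converges at each point to a field with continuous paths, then it converges uniformly, almost surely (It\^o and Nisio \cite{IN}).
\item If a countable, centered, jointly Gaussian family is almost surely bounded, then the supremum of its absolute values has finite moments of all orders (Fernique \cite{Fe}, Landau and Shepp \cite{LS}).
\end{itemize}

\subsection{The Integral Formulation}

For $\kappa\ge0$ let $c_j=\kappa_j/(\kappa_j+\kappa)\in(0,1]$, and define
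\begin{gather*}
u^\kappa=my+\sum_jc_jg_j(x)\xi_j,\qquad
B^\kappa=b(x)+\sum_jc_j\xi_jDg_j(x)y,\\
M^\kappa(t)=\sum_jc_j\int_0^tg_j(x)\,d\beta_j .
\end{gather*}
These series converge uniformly on $[0,T]$. For the first two this follows from (A1) and the bound $\sup_t|\xi_j|\le|\xi_j(0)|+2\sup_t|\beta_j|$, whose right side has mean bounded in $j$. For the third, (A1) and Doob's inequality give uniform convergence in mean square.

\begin{lemma}\label{l:id}
For every $\kappa\ge0$,
\begin{equation}\label{e:id}
du^\kappa=\big(\kappa u^\kappa-(1+m\kappa)y+B^\kappa\big)\,dt+dM^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Since $x$ is $C^1$ in time,
\[
d\big(g_j(x)\xi_j\big)=\big(\xi_jDg_j(x)y-\kappa_jg_j(x)\xi_j\big)\,dt+g_j(x)\,d\beta_j .
\]
Multiply by $c_j$, sum over $j$, and add \eqref{e:motion}. As $\kappa_j(1-c_j)=\kappa c_j$, the terms containing $g_j(x)\xi_j\,dt$ add up to $\kappa(u^\kappa-my)\,dt$, which gives \eqref{e:id}. To justify the summation, stop at $j=N$. The only extra term is $\eps^{-1}\sum_{j>N}f_j(x)\eta_j\,dt$. Its integral tends to zero by the It\^o--Nisio theorem, because the path of $x$ on $[0,T]$ is bounded.
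\end{proof}

Write $\Xi=\sum_j\xi_jDg_j(x)y$, so that $B^0=b(x)+\Xi$. The case $\kappa=0$ of \eqref{e:id} reads
\begin{equation}\label{e:x}
x(t)=x_0+\int_0^t\big(b(x)+\Xi\big)\,ds+\sum_k\int_0^tg_k(x)\,d\beta_k+u^0(0)-u^0(t).
\end{equation}
We shall show that $u^0$ is small and that $\Xi$ averages to the drift correction.

\subsection{Estimates on the Colored Noise}

Let $\rho$ be a positive $\mathcal F_0$--measurable random variable. For a process or random variable $Z$ we write
\[
Z=\cO(\rho)\qquad\text{if}\qquad\sup_{0\le t\le T}\|Z(t)/\rho\|_q\le C_q\quad\text{for every }q\in[2,\infty),
\]
with $C_q$ independent of $\eps$, $m$, $k$ and $\kappa$. Note that the supremum is outside the norm. The inequalities of H\"older, Minkowski and Burkholder--Davis--Gundy give the following rules, in which $\varphi$ is a deterministic function on $[0,T]$.
\begin{itemize}
\item[(a)] Bounds may be added and multiplied. Terms which are $\cO(a_k\rho)$, with deterministic summable $a_k$, have sum $\cO(\rho)$. If $Z=\cO(\rho)$ and $Z=\cO(\rho')$, then $Z=\cO(\min(\rho,\rho'))$.
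\item[(b)] If $Z=\cO(\rho)$, then $\int_0^T|\varphi Z|\,ds=\cO(\rho\|\varphi\|_{L^1})$.
\item[(c)] If the $H_k$ are adapted and $(\sum_k|H_k|^2)^{1/2}=\cO(\rho)$, then
$\sup_t\big|\sum_k\int_0^t\varphi H_k\,d\beta_k\big|=\cO(\rho\|\varphi\|_{L^2})$.
\end{itemize}
In (c) the factor $1/\rho$ may be moved inside the integral because it is $\mathcal F_0$--measurable.

\begin{lemma}\label{l:noise}
Let $V(t)=\|v(\cdot,t)\|_\infty$. Then
\[
\xi_k=\cO(\eps\alpha_k^{-1/2}),\qquad V=\cO(1),\qquad\|g_k\|_\infty\le C\alpha_k^{-1/2}.
\]
\end{lemma}

\begin{proof}
The variable $\xi_k(t)$ is centered Gaussian with variance $\eps^2/2\alpha_k$. The law of $v(\cdot,t)$ depends on neither $t$ nor $\eps$, and $V(t)<\infty$ by (A0). Fernique's theorem, applied at the rational points, gives $V=\cO(1)$. Finally, $\sum_k\alpha_k|g_k(z)|^2=2\E|v(z,0)|^2\le2\E V(0)^2$ for every $z\in\R^d$.
\end{proof}

\subsection{Bounds on the Moments}

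From now on
\[
K=1+|x_0|+|y_0|,\qquad\delta=\eps+\sqrt m,\qquad V_*=\int_0^TV\,dt=\cO(1).
\]

\begin{lemma}\label{l:mom}
We have $\sup_{t\le T}|my(t)|\le C(mK+V_*/\eps)$ and
\begin{gather}
y=\cO(K+1/\eps),\qquad \Xi=\cO(1+\eps K),\label{e:crude}\\
x=\cO(K),\qquad B^\kappa=\cO(K),\qquad my=\cO(\delta K),\qquad u^\kappa=\cO(\delta K).\label{e:fine}
\end{gather}
\end{lemma}

\begin{proof}
Write $\cE Z(t)=\int_0^te^{-(t-s)/m}Z(s)\,ds$. By (b), $Z=\cO(\rho)$ implies $\cE Z=\cO(m\rho)$. The process $\bar V=\cE V/m$ is therefore $\cO(1)$. It also satisfies $m\bar V\le V_*$ and $\int_0^T\bar V\,dt\le V_*$.

Variation of constants in \eqref{e:motion} gives $y=e^{-t/m}y_0+m^{-1}\cE\big(b(x)+v(x,\cdot)/\eps\big)$. Since $b$ is Lipschitz,
\[
|y(t)|\le CK+\bar V(t)/\eps+C\int_0^t|y|\,ds .
\]
Gronwall's lemma, applied to each path, yields $|y(t)|\le C\big(K+(\bar V(t)+V_*)/\eps\big)$. This proves the first assertion and the bound on $y$. By (A1) and Lemma~\ref{l:noise}, $\sum_j\|Dg_j\|_\infty|\xi_j||y|=\cO(1+\eps K)$. This bounds $\Xi$ and, more generally, $B^\kappa-b(x)$.

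Next let $G=u^0-my=\sum_jg_j(x)\xi_j=\cO(\eps)$. Substitute $y=(u^0-G)/m$ in \eqref{e:id} with $\kappa=0$ and solve for $u^0$:
\begin{equation}\label{e:u}
u^0(t)=e^{-t/m}u^0(0)+\cE\big(G/m+\Xi\big)(t)+\int_0^te^{-(t-s)/m}\,dM^0(s)+\cE b(x)(t).
\end{equation}
The first three terms are $\cO(mK+\eps)$, $\cO(\eps+mK)$ and $\cO(\sqrt m)$. Hence $u^0=\cE b(x)+\cO(\delta K)$. Inserting this in \eqref{e:x} gives $|x(t)|\le C\int_0^t|x|\,ds+\cO(K)$. Gronwall's lemma and (b) give $x=\cO(K)$. It follows that $B^\kappa=\cO(K)$ and $u^0=\cO(\delta K)$. Finally, $my$ and $u^\kappa$ differ from $u^0$ by at most $\sum_j\|g_j\|_\infty|\xi_j|=\cO(\eps)$.
\end{proof}

\section{Drift Corrections to the It\^o Integral}\label{s:drift}

We first record the properties of the limiting drifts.

\begin{lemma}\label{l:S}
We have $\|S_\mu\|_\infty\le C/(1+\mu)$. Under {\rm(A2)} the $S_\mu$ are Lipschitz, uniformly in $\mu$. Under {\rm(A3)}, $\|S_\mu-S_0\|_\infty\le C\mu$.
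\end{lemma}

\begin{proof}
The first bound follows from (A1) and $\alpha_k\ge\omega$. The Lipschitz constant of $S_\mu$ is at most $\sum_k(\|D^2g_k\|_\infty\|g_k\|_\infty+\|Dg_k\|_\infty^2)$. Also $\|S_\mu-S_0\|_\infty\le\mu\sum_k\alpha_k\|Dg_k\|_\infty\|g_k\|_\infty$. Both sums are finite under the stated conditions, since $\|g_k\|_\infty\le C\alpha_k^{-1/2}$.
\end{proof}

By \eqref{e:x}, the position solves \eqref{e:limit} up to $u^0(0)-u^0(t)$ and the remainder
\[
R_\mu(t)=\int_0^t\big(\Xi-S_\mu(x)\big)\,ds .
\]
Since $\xi_j=\cO(\eps)$ and $y=\cO(\delta K/m)$, we have at once
\begin{equation}\label{e:Rinf}
R_\infty=\cO(\eps\delta K/m).
\end{equation}
This suffices when $\gamma<2$. The next lemma holds in all regimes.

\begin{lemma}\label{l:drift}
Assume {\rm(A2)} and let $\mu=m/\eps^2$. Then $R_\mu=\cO(\delta K)$.
\end{lemma}

\begin{proof}
Fix $k$, take $\kappa=\kappa_k$ in Lemma~\ref{l:id}, and drop the superscript $\kappa$. Then $m\kappa=\mu\alpha_k$ and $c_k=\frac12$, so that $d\langle\xi_k,u\rangle=\frac12g_k(x)\,dt$. In It\^o's formula for $\xi_ku$, the term $\kappa_k\xi_ku\,dt$ from \eqref{e:id} cancels the term $-\kappa_k\xi_ku\,dt$ from \eqref{e:xi}. What remains is
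\begin{equation}\label{e:key}
\big[(1+\mu\alpha_k)\xi_ky-\tfrac12g_k(x)\big]\,dt=-d(\xi_ku)+\xi_kB\,dt+\xi_k\,dM+u\,d\beta_k .
\end{equation}
Apply $Dg_k(x)$ to both sides, integrate over $[0,t]$, and call the result $r_k(t)$. The left side shows that $R_\mu=\sum_kr_k/(1+\mu\alpha_k)$. On the right side we integrate by parts:
\[
r_k(t)=\int_0^t\xi_kD^2g_k(x)(y,u)\,ds-\Big[\xi_kDg_k(x)u\Big]_0^t
+\int_0^tDg_k(x)\big(\xi_kB\,ds+\xi_k\,dM+u\,d\beta_k\big).
\]
By Lemmas~\ref{l:noise} and~\ref{l:mom}, the first term is $\cO\big(\alpha_k^{-1/2}\|D^2g_k\|_\infty(1+\eps K)\delta K\big)$ and the others are $\cO(\|Dg_k\|_\infty\delta K)$. Summing with (A1) and (A2), we obtain $R_\mu=\cO\big((1+\eps K)\delta K\big)$.

On the other hand, $R_\mu=\cO(1+\eps K)$, by \eqref{e:crude} and the boundedness of $S_\mu$. The smaller of the two bounds is $(1+\eps K)\min(1,\delta K)\le\delta K+\eps K\le2\delta K$.
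\end{proof}

\section{Proofs of the Convergence Theorems}\label{s:proofs}

One lemma converts a bound on the remainder into a pathwise error estimate.

\begin{lemma}\label{l:comp}
Let $\nu\in[0,\infty]$ be such that $S_\nu$ is Lipschitz. Suppose that $R_\nu=\cO(\rho K)$ for a deterministic $\rho\ge\delta$. Then, for every $\sigma>0$,
\[
\err{\nu}\le C\rho^{2p}\eps^{-\sigma}.
\]
The constant depends on $\nu$ only through the Lipschitz constant of $S_\nu$ and the bound on $R_\nu$.
\end{lemma}

\begin{proof}
Write $X=X_\nu$, $e=x-X$ and $Z=\sup_{t\le T}|e(t)|$. The coefficients of \eqref{e:limit} are Lipschitz and its noise coefficients are bounded. So $X$ is well defined, and $X=\cO(K)$ by (c) and Gronwall's lemma.

\emph{Fixed times.} Subtract \eqref{e:limit} from \eqref{e:x}:
\begin{multline*}
e(t)=\int_0^t\big((b+S_\nu)(x)-(b+S_\nu)(X)\big)\,ds+\sum_k\int_0^t\big(g_k(x)-g_k(X)\big)\,d\beta_k\\
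+R_\nu(t)+u^0(0)-u^0(t).
\end{multline*}
The second line is $\cO(\rho K)$. For $q\ge2$ the function $\psi(t)=\|e(t)/K\|_q^2$ is bounded. By (A1) and the Burkholder--Davis--Gundy inequality it satisfies $\psi(t)\le C\rho^2+C\int_0^t\psi\,ds$. Hence $e=\cO(\rho K)$.

\emph{The supremum.} Divide $[0,T]$ into at most $C\eps^{-2}$ intervals $I=[s,s']$ of length at most $\eps^2$. By \eqref{e:crude}, (b) and (c), uniformly in $I$,
\[
\sup_I|e|\le|e(s)|+\int_I|y|\,dt+\sup_I|X-X(s)|=\cO(\rho K+\eps^2K+\eps)=\cO(\rho K).
\]
Bounding the maximum of the $q$th powers by their sum, we get
\begin{equation}\label{e:sup}
\|Z/K\|_q\le C_q\,\rho\,\eps^{-2/q}\qquad\text{for every }q\ge2 .
\end{equation}

\emph{The initial data.} For bounded $K$ the proof is complete. In general, we combine \eqref{e:sup} with a crude bound. Integrating \eqref{e:motion} gives
\[
x(t)=x_0+m(y_0-y(t))+\int_0^t\big(b(x)+v(x,s)/\eps\big)\,ds .
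\]
Subtract \eqref{e:limit}, and use the first assertion of Lemma~\ref{l:mom} and Gronwall's lemma. The result is
\[
Z\le CmK+CY/\eps,\qquad Y=1+V_*+\sup_{t\le T}\Big|\sum_k\int_0^tg_k(X)\,d\beta_k\Big|=\cO(1).
\]
Thus $(Z-CmK)^+\le\min(Z,CY/\eps)\le Z^{1-\theta}(CY/\eps)^\theta$ for any $\theta\in(0,1)$. H\"older's inequality with $q=2p/\theta$ and \eqref{e:sup} now give
\[
\|Z\|_{2p}\le Cm+C\eps^{-\theta}\|K\|_{2p}^{1-\theta}\|Z/K\|_q^{1-\theta}\|Y\|_q^\theta\le C\rho\,\eps^{-3\theta}.
\]
In the last step we used $m\le C\rho$, $\rho\ge\eps$ and $2/q\le\theta$. Choose $\theta$ with $6p\theta\le\sigma$.
\end{proof}

In the following proofs $\mu=m/\eps^2=\tau_0\eps^{\gamma-2}$.

\begin{proof}[Proof of Theorem~\ref{t:small}]
Here $\delta\le C\eps^{\gamma/2}$. By \eqref{e:Rinf}, Lemma~\ref{l:comp} applies with $\nu=\infty$ and
\[
\rho=\delta+\eps\delta/m\le C\big(\eps^{\gamma/2}+\eps^{1-\gamma/2}\big).
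\]
Under (A2), Lemmas~\ref{l:S} and~\ref{l:drift} give $R_\infty=R_\mu+\cO(1/\mu)=\cO(\delta K+1/\mu)$. We may then take $\rho=\delta+1/\mu\le C(\eps^{\gamma/2}+\eps^{2-\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:big}]
Lemmas~\ref{l:S} and~\ref{l:drift} give $R_0=R_\mu+\cO(\mu)=\cO(\delta K+\mu)$. Apply Lemma~\ref{l:comp} with $\nu=0$ and $\rho=\delta+\mu\le C(\eps+\eps^{\gamma-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Here $\mu=\tau_0$. By Lemmas~\ref{l:S} and~\ref{l:drift}, Lemma~\ref{l:comp} applies with $\nu=\tau_0$ and $\rho=\delta\le C\eps$.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Additive Noise}\label{s:add}

We show that $\eps^{\gamma p-\sigma}$ cannot be replaced by $\eps^{\gamma p}$ in Theorem~\ref{t:small} when $\gamma<1$. Take $d=1$, $b=0$, $x_0=y_0=0$ and $\tau_0=1$. Let $f_1\equiv1$ with $\alpha_1=\lambda_1=1$, and let all other $f_k$ vanish. Then $X_\infty=\beta_1$, and \eqref{e:x} and \eqref{e:u} give
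\[
X_\infty-x=U+\cO(\eps),\qquad U(t)=\int_0^te^{-(t-s)/m}\,d\beta_1(s).
\]
Let $t_i=im$ for $0\le i\le n=\lfloor T/m\rfloor$. The variables $U(t_i)-e^{-1}U(t_{i-1})$ are independent centered Gaussians with variance $m(1-e^{-2})/2$. Hence $\E\max_i|U(t_i)|\ge c\sqrt{m\log n}$ for some $c>0$. The maximum of the $\cO(\eps)$ term over the $t_i$ has mean at most $C\eps\sqrt n\le C\sqrt m$. For small $\eps$ it follows that
\[
\err{\infty}\ge c'\,\eps^{\gamma p}\big(\log(1/\eps)\big)^p,\qquad c'>0 .
\]
This contradicts the bound $C(\eps^{\gamma p}+\eps^{(2-\gamma)p-\sigma})$ whenever $\sigma\le2p(1-\gamma)$, as claimed in Remark~\ref{r:rate}.

\subsection{Diffusion in a Fluctuating Periodic Potential}

Following an example of \cite{PS}, take $d=1$, $f_k(x)=\sin kx$ and $\alpha_k=k^2$. Assume (A0) and $\sum_k\sqrt{\lambda_k}<\infty$. Then (A1)--(A3) hold, and
\[
S_\mu(x)=\frac14\sum_k\frac{\lambda_k\sin2kx}{k^3(1+\mu k^2)} .
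\]
The limiting drift jumps as $\gamma$ crosses $2$. Estimate \eqref{e:unif} describes the transition: for any small $m$ and $\eps$ the appropriate drift correction is $S_{m/\eps^2}$. The $k$th mode contributes nearly its full Stratonovich correction when $mk^2\ll\eps^2$, and almost none when $mk^2\gg\eps^2$.

\section{Conclusions}\label{s:concl}

The three limits of \cite{PS} follow from the identity \eqref{e:id} and its consequence \eqref{e:key}. In the weight $1/2(1+\mu\alpha_k)$ of the induced drift, the factor $\frac12$ is the coefficient $c_k$, and $1+\mu\alpha_k$ is the coefficient of the velocity in \eqref{e:id}. The argument relies on constant friction and on the Ornstein--Uhlenbeck structure of the noise. It does not address the position dependent friction considered in \cite{CFX,HMVW}.

\end{document}
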